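# The entropy of λ-continued fractions: sharp Hölder exponents, singularity and transcendental values

Claude

*Autonomous unpublished manuscript*

**Abstract.** Janvresse, Rittaud and de la Rue showed that the λ-continued fraction map is conjugate to a β-transformation, and that λ ↦ β(λ) is an increasing homeomorphism from (0,2) onto (1,∞). They asked whether this function fails to be differentiable, and whether it sends algebraic numbers to algebraic numbers. We determine its local Hölder exponent at every point, and the optimal Hölder exponent of every conjugacy. The function β is locally ½-Hölder, and ½ is optimal. It never has a finite nonzero derivative, it is flat to infinite order almost everywhere, and its derivative is infinite on a set of Hausdorff dimension greater than ½ in every interval. Finally, β((√5−1)/2) is transcendental.

## 1. Introduction

For $0<\lambda<2$ put
$$h(y)=\frac1{\lambda-y},\qquad h_0(y)=\frac{y}{\lambda y+1},\qquad h_i=h^i\circ h_0 .$$
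Let $i_\lambda$ be the first index with $h^{i_\lambda}(0)\ge\lambda$. The points $h^i(0)$, $0\le i\le i_\lambda$, cut $[0,\infty)$ into left-closed intervals $I_0,\dots,I_{i_\lambda}$. The map $T_\lambda$ equals $h_i^{-1}$ on $I_i$. We call $\lambda_k=2\cos(\pi/k)$, $k\ge3$, the *Hecke values*.

### Previous results

We use the following main result of [JRR] (Theorems 4.6 and 4.8, and §4.2.3).

**Theorem (Janvresse–Rittaud–de la Rue).** *For each $\lambda$ there are a number $\beta=\beta(\lambda)>1$ and an increasing homeomorphism $\phi_\lambda:[0,\infty)\to[0,1)$ such that $\phi_\lambda(T_\lambda y)=\beta\phi_\lambda(y)-i$ on $I_i$. The map $\lambda\mapsto\beta(\lambda)$ is an increasing homeomorphism from $(0,2)$ onto $(1,\infty)$, and $\beta(\lambda_k)=k-1$.*

Thus $\log\beta(\lambda)$ is the topological entropy of $T_\lambda$. The same paper states that $\beta$ is not analytic. It suggests that $\beta$ is not even differentiable (§5.4), and asks whether the correspondence preserves algebraicity (§5.2). I know of no later work on these two questions.

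The conjugacy $\phi_\lambda$ is better understood at the Hecke values, where all branches of $T_\lambda$ are full.

- Up to normalization, $\phi_1$ is Minkowski's question mark function. Salem [S] found its Hölder exponent. It has no finite nonzero derivative [PVB], and the set where its derivative is infinite is studied in [KS, Po].
- Panti [Pa] treats all $\lambda_k$. These conjugacies are singular, and he computes their Hölder exponents from a joint spectral radius.

For the real quadratic family, Dobbs and Mihalache [DM] showed that at typical parameters the pointwise Hölder exponent of the entropy is the entropy divided by a Lyapunov exponent. Our formula has a similar shape, but it concerns the exponent on neighbourhoods and holds at every parameter.

### New results

Throughout, $a=\lambda^{-2}>1/4$. For $u\in(0,1]$ define
$$m(u)=\lfloor a/u\rfloor,\qquad G(u)=G_a(u)=m(u)+1-a/u\in(0,1].$$
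The *digits* of $u$ are $m_n=m(G^{n-1}u)$. We write $S_n=m_1+\dots+m_n$, with $S_0=0$, and $(G^n)'(u)=\prod_{j<n}a/(G^ju)^2$. Up to $u\mapsto1-u$, this is the backward continued fraction map of Gröchenig and Haas [GH]. Set
$$\chi(\lambda)=\inf\Big\{s>0:\ \sup_{u,\,n}\,(G^n)'(u)\,e^{-sS_n(u)}<\infty\Big\},\qquad \alpha(\lambda)=\frac{\log\beta(\lambda)}{\chi(\lambda)} .$$
The sum $S_n$ counts steps of $T_\lambda$, so $\chi$ measures the maximal expansion rate of $T_\lambda$. We will see that $0<\chi<\infty$.

**Theorem A.**

1. *For every $\lambda\in(0,2)$, the supremum of the $\gamma$ such that $\beta$ is $\gamma$-Hölder on some neighbourhood of $\lambda$ equals $\alpha(\lambda)$. So does the supremum of the $\gamma$ such that $\phi_\lambda$ is $\gamma$-Hölder on $[0,\lambda]$.*
2. *We have $1/2<\alpha(\lambda)<1$ for all $\lambda$, and $\alpha(\lambda)\to1$ as $\lambda\to0$.*
3. *Let $\rho_k>1$ solve $\rho_k-\rho_k^{-1}=2\cot(\pi/k)\sin(\pi\lfloor k/2\rfloor/k)$. Then*
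$$\alpha(\lambda_k)=\frac{\log(k-1)}{2\log\rho_k}\longrightarrow\frac12\qquad(k\to\infty).$$

*In particular $\beta$ is $\frac12$-Hölder on every compact subinterval of $(0,2)$, and no larger exponent has this property.*

For the conjugacies $\phi_{\lambda_k}$ this recovers the exponents of Salem and Panti. The statements about $\beta$, and about all other $\phi_\lambda$, are new.

**Theorem B.**

1. *At no point does $\beta$ have a finite nonzero derivative. In particular $\beta$ is a singular function.*
2. *For almost every $\lambda$ and every $t>0$, we have $|\beta(\lambda')-\beta(\lambda)|=O(|\lambda'-\lambda|^t)$ as $\lambda'\to\lambda$.*
3. *The set $\{\beta'=+\infty\}$ has Hausdorff dimension $1$. It meets each neighbourhood of each $\lambda$ in a set of dimension at least $\alpha(\lambda)>1/2$. In a compact interval containing no Hecke value, the set where $\beta$ has no finite derivative has dimension less than $1$.*
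4. *On a residual set, $\beta$ has no derivative, finite or infinite. At $\lambda=1/2$ the left derivative is $+\infty$ and the right derivative is $0$.*

*If $\lambda$ is not a Hecke value, statements 1 and 2 also hold for $\phi_\lambda$ on $(0,\lambda)$.*

**Theorem C.** *Let $p,q$ be integers with $1\le q\le p-2$ and $q\mid p^2$. If $\lambda^{-2}=\frac12\big(p+\sqrt{p^2-4q}\big)$, then $\beta(\lambda)$ is transcendental. In particular $\beta\big(\frac{\sqrt5-1}2\big)$ is transcendental.*

Theorems B and C answer the two questions above. We do not decide whether $\lambda$ can be transcendental while $\beta(\lambda)$ is algebraic.

## 2. A series for β, and the proof of Theorem C

Put $\Phi(u)=\beta\phi_\lambda(\lambda u)$ for $0\le u\le1$.

**Lemma 1.** *We have $\Phi(1)=\beta-1$, and $\Phi(u)=\sum_{n\ge1}\beta^{-S_n(u)}$ for $u\in(0,1]$. The sequence $(S_n(u))_{n\ge0}$ takes each value at most $\beta$ times. In particular*
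$$\beta=\sum_{n\ge0}\beta^{-S_n(1)}.\tag{1}$$

*Proof.* Write $\phi=\phi_\lambda$ and $\phi(\infty)=1$. If $y\in I_i$ and $y<\lambda$, then $h(y)\in I_{i+1}$ and $T_\lambda h(y)=T_\lambda y$. Using continuity at the endpoints, we get
$$\phi(h(y))=\phi(y)+1/\beta\quad(0\le y\le\lambda),\qquad \phi(h_0(y))=\phi(y)/\beta\quad(0\le y\le\infty).$$
Taking $y=\lambda$ gives $\Phi(1)=\beta-1$. With $m=m(u)$ we have
$$\lambda u=\frac1{(m+1)\lambda-\lambda Gu}=h_0^m\circ h(\lambda Gu),$$
so $\Phi(u)=\beta^{-m}(1+\Phi(Gu))$.

If the digits of a point $v$ begin with $r$ zeros, this gives $r\le\Phi(v)\le\beta-1$. That proves the bound on multiplicities. Hence $S_n\to\infty$, and iterating the functional equation gives the series. ∎

We use the following consequence of the Subspace Theorem.

**Theorem (Corvaja–Zannier [CZ, Corollary 5]).** *Let $(n_i)$ be an increasing sequence of positive integers with $\liminf n_{i+1}/n_i>1$. If $z$ is algebraic and $0<|z|<1$, then $\sum z^{n_i}$ is transcendental.*

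*Proof of Theorem C.* The polynomial $X^2-pX+q$ is positive at $0$ and negative at $1$. Its roots therefore satisfy $a>1>\bar a>0$, and they are conjugate quadratic integers.

Let $\omega=a/\bar a>1$. Since $\omega+\omega^{-1}=p^2/q-2\in\mathbb Z$, the number $\omega$ is an algebraic integer with conjugate $\omega^{-1}$. Thus for $j\ge0$ the traces
$$a\omega^j+\bar a\omega^{-j}\qquad\text{and}\qquad\omega^{j+1}+\omega^{-j-1}$$
are integers. Now $Gu$ is the unique element of $(0,1]$ with $Gu+a/u\in\mathbb Z$. By induction,
$$G^{2j}(1)=\omega^{-j},\qquad G^{2j+1}(1)=\bar a\,\omega^{-j}.$$

So the digits of $1$ are positive and satisfy $m_n\asymp\omega^{n/2}$. Hence $S_n\asymp\omega^{n/2}$, and
$$\liminf S_{n+1}/S_n=1+\liminf m_{n+1}/S_n>1.$$
If $\beta$ were algebraic, the identity $\sum_{n\ge1}\beta^{-S_n}=\beta-1$ would contradict the Corvaja–Zannier theorem.

The choice $p=3$, $q=1$ gives $\lambda=(\sqrt5-1)/2$. In that case (1) reads $\beta=1+\beta^{-2}+\beta^{-8}+\beta^{-25}+\beta^{-71}+\cdots$. ∎

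## 3. Expansion estimates

Write $\lambda=2\cos\theta$ with $0<\theta<\pi/2$, and $P_j=\sin j\theta/\sin\theta$. Then $P_{j+2}=\lambda P_{j+1}-P_j$. As long as it is defined, the sequence
$$v_0=1,\quad v_{j+1}=1-a/v_j\qquad\text{satisfies}\qquad v_j=\frac{P_{j+2}}{\lambda P_{j+1}}.\tag{2}$$

The next lemma reflects the distinction between Hecke and other values found in [GH]. The polynomial $Q$ in its proof is an algebraic form of the shrinking circles of [JRR, §2.5].

**Lemma 2.** *Let $A\subset(1/4,\infty)$ be compact. There is $c>0$ such that $(G_a^n)'\ge c$ for all $a\in A$ and $n\ge0$. If $A$ contains no $\lambda_k^{-2}$, then $(G_a^n)'\ge c\kappa^n$ for some $c>0$ and $\kappa>1$.*

*Proof.* Let $Q(u)=u^2-u+a$. Then $a-\frac14\le Q\le a$ on $[0,1]$, and $Q(1-a/u)=aQ(u)/u^2$. With $m=m(u)$ this gives
$$\frac{G'(u)Q(u)}{Q(Gu)}=\frac{Q(Gu-m)}{Q(Gu)}=1+\frac{m(m+1-2Gu)}{Q(Gu)}\ge1.\tag{3}$$
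Multiplying along an orbit proves the first claim.

Given $0<\varepsilon<1$, call a step *weak* if $m=0$, or if $m=1$ and $Gu>1-\varepsilon$. At any other step, (3) is at least $1+2\varepsilon/a$. Let $L$ be an integer bounding $\beta$ on $A$. It suffices to find $\varepsilon$ for which $2L$ consecutive weak steps never occur.

By Lemma 1, such a run contains a block of digits $1,0,\dots,0,1$ with $r<L$ zeros. Both steps with digit $1$ end in $(1-\varepsilon,1]$, and every step of the block starts at a point greater than $a/2$.

Suppose such runs exist for every $\varepsilon$. By compactness there are $a\in A$ and $r\ge0$ for which (2) has $v_0,\dots,v_r>0$ and $v_{r+1}=0$. Then $P_1,\dots,P_{r+2}>0=P_{r+3}$. This forces $\theta=\pi/(r+3)$, which is excluded. ∎

For fixed $a$, the expression (3) is at most $e^{Cm}$. Hence $\chi<\infty$.

**Lemma 3.** *Let $s>\chi(\lambda_0)$ and $a_0=\lambda_0^{-2}$. There is $C$ such that $(G_a^n)'(u)\le Ce^{sS_n(u)}$ for all $u$, all $n$, and all $a$ in a neighbourhood of $a_0$.*

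*Proof.* Put $W_n(a,u)=(G_a^n)'(u)e^{-sS_n(u)}$. A step with digit $m$ contributes a factor at most $4(m+1)^2e^{-sm}$. This is bounded by some $M\ge1$ and tends to $0$ as $m\to\infty$.

Since $s>\chi(\lambda_0)$ and $S_n\to\infty$ uniformly, we can fix $n\ge2$ with $M\sup_uW_{n-1}(a_0,u)<1$. We claim that $\sup_uW_n(a,u)\le1$ for $a$ near $a_0$.

If not, take $a_i\to a_0$ and $u^{(i)}$ with $W_n(a_i,u^{(i)})>1$. The first $n$ digits are then bounded. Along a subsequence they are constant, and $G_{a_i}^ju^{(i)}\to y_j$ for $j<n$. We have $y_j\ge a_0/(m_{j+1}+1)>0$. So $y_0,\dots,y_{n-1}$ is a $G_{a_0}$-orbit with digits $m_1,\dots,m_{n-1}$. It follows that $1\le MW_{n-1}(a_0,y_0)$, a contradiction.

Cutting an arbitrary orbit into blocks of length $n$ proves the lemma with $C=M^n$. ∎

## 4. Cylinders

We treat the parameter space and the phase space together.

- **Case (P).** Here $x\in\Omega=(-\infty,-\frac14)$, $a=-x$, $u_0(x)=1$ and $F(x)=\beta(a^{-1/2})$.
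- **Case (D).** Here $a$ is fixed, $x\in\Omega=(0,1]$, $u_0(x)=x$ and $F=\Phi$.

In both cases $F$ is continuous and strictly increasing. The change of variable $\lambda\mapsto-\lambda^{-2}$ is an increasing diffeomorphism, so it suffices to study $F$. Put
$$B(x)=\beta(a^{-1/2}),\qquad u_n(x)=G_a^n(u_0(x)),\qquad D_n(x)=\prod_{j<n}\frac{a}{u_j(x)^2}.$$
Let $m_n(x)$ and $S_n(x)$ be the digits and digit sums of this orbit.

For a word $w$ of length $n$, let $S(w)$ be its digit sum, and let $J_w$ be the set of $x$ whose first $n$ digits form $w$. A nonempty $J_w$ is a *cylinder* of order $n$. Its *children* are the cylinders $J_{wm}$. It is *full* if $u_n(J_w)=(0,1]$. In this section $n\ge1$ in (P) and $n\ge0$ in (D).

**Lemma 4.** *Each cylinder $J_w$ of order $n$ is an interval with a finite left endpoint $\xi_w\notin J_w$. On it, $u_n$ is smooth, strictly increasing and concave, and $u_n\to0$ at $\xi_w$. All its children, except possibly the rightmost, are full. They accumulate at $\xi_w$.*

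*Proof.* We argue by induction. On $J_w$, the function $a/u_n$ is positive, strictly decreasing and convex, and it tends to $+\infty$ at the left end. Convexity holds because $a$ and $1/u_n$ are positive, nonincreasing and convex in $x$. The same properties hold for $a/u_0$ on $\Omega$, which starts the induction. The children are the nonempty sets $\{m\le a/u_n<m+1\}$, and on them $u_{n+1}=m+1-a/u_n$. All the claims follow. ∎

Write $\xi_n(x)$ for the left endpoint of the cylinder of order $n$ containing $x$.

A *window* $X$ is a compact subinterval of $\Omega$ in (P), and is $(0,1]$ in (D). It is *regular* if none of its values of $a$ equals some $\lambda_k^{-2}$. Put $B_*=\min_XB>1$, and let $L\ge\max_XB$ be an integer. Constants $c,C>0$ may depend on the window and may change from line to line.

**Lemma 5.** *There are $c,C_1>0$ such that, for $x\in X$,*
$$c\,B(x)^{-S_{n+1}(x)}\le F(x)-F(\xi_n(x))\le C_1B(x)^{-S_{n+1}(x)}.\tag{4}$$
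*In particular $\xi_n(x)\to x$, and left endpoints of cylinders are dense.*

*Proof.* Let $x\in J_w$ with $|w|=n$. For $y\in J_w$ put $\tau(y)=\sum_{j>n}B(y)^{-S_j(y)}$. By Lemma 1,
$$B(y)^{-S_{n+1}(y)}\le\tau(y)\le B(y)^{1-S_{n+1}(y)}.$$
As $y\downarrow\xi_w$ we have $m_{n+1}(y)\to\infty$, so $\tau(y)\to0$. In (D) this gives $F(x)-F(\xi_w)=\tau(x)$.

In (P), put $f(z)=z-\sum_{j=0}^nz^{-S_j(x)}$. By (1), $f(F(y))=\tau(y)$ on $J_w$, and hence $f(F(\xi_w))=0$. Also $\xi_w\ge\xi_1(x)\ge x-1$. For $z\ge F(\min X-1)>1$, Lemma 1 gives
$$1\le f'(z)\le1+L\sum_{i\ge1}iz^{-i-1}\le C.$$
The mean value theorem now gives (4). ∎

The next lemma is the familiar comparison of parameter and phase derivatives (compare [DM]). It is simple here because all terms have the same sign.

**Lemma 6.** *On a window $X$ we have $cD_n\le u_n'\le C(n+1)D_n$. If $X$ is regular, then $u_n'(x)\le Cu_n'(y)$ whenever $x,y\in X$ lie in the same cylinder of order $n$.*

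*Proof.* Let $\iota=1$ in (P) and $\iota=0$ in (D). Then
$$u_{n+1}'=\frac{\iota}{u_n}+\frac{a}{u_n^2}\,u_n'.\tag{5}$$
Thus $u_n'=D_n$ in (D), and $u_n'=D_n\sum_{j<n}u_j/(aD_j)$ in (P). The first claim follows from Lemma 2.

Differentiating (5) gives
$$u_{n+1}''=-\frac{2u_n'}{u_n}\,u_{n+1}'+\frac a{u_n^2}\,u_n''.$$
Put $\nu_n=-u_n''/u_n'\ge0$. By (5), and since $a>1/4$ and $u_n\le1$,
$$\nu_{n+1}\le\nu_n+2u_n'/u_n\le\nu_n+8u_{n+1}'.$$
One checks directly that $\nu_1\le8u_1'$.

On a regular window, (5) and Lemma 2 give $u_n'\ge c\kappa^{n-j}u_j'$ for $j\le n$. Hence $\nu_n\le8\sum_{j=1}^nu_j'\le Cu_n'$. Integrating,
$$|\log u_n'(x)-\log u_n'(y)|\le C|u_n(x)-u_n(y)|\le C.\qquad∎$$

We record one consequence. If $X$ is regular, $|w|=n$, $\xi_w\in\overline X$ and $x,y\in J_w\cap X$, then
$$\frac{u_n(y)}{u_n(x)}\le C\,\frac{y-\xi_w}{x-\xi_w}.\tag{6}$$

## 5. The Hölder exponent

**Proposition 7.** *Suppose that $s>0$ and that $D_n\le Ce^{sS_n}$ on a window $X$ for all $n$. Then $F$ is $\gamma$-Hölder on $X$ for every $0<\gamma<(\log B_*)/s$.*

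*Proof.* Let $x'<x''$ be points of $X$ and put $\ell=F(x'')-F(x')$. We may assume that $\ell$ is small. Let $N$ be the least integer with $C_1B_*^{-N}\le\ell/2$. For $x\in X$, let $n(x)$ be the largest $n$ with $S_n(x)\le N$. By Lemma 1, $n(x)\le L(N+1)$. In (P) we also have $n(x)\ge1$, because $m_1$ is bounded on $X$.

A word with sum at most $N$ is determined by the multiplicities of $0,\dots,N$ among its partial sums. So at most $(L+1)^{N+1}$ such words occur in $X$.

Fix $K$ with $B_*^{K-1}>(L+1)^2$. By (4), the image under $F$ of $\{x\in X:m_{n(x)+1}(x)>KN\}$ has measure at most
$$(L+1)^{N+1}C_1B_*^{-KN}<C_1B_*^{-N}\le\ell/2.$$
We can therefore choose $x$ with $F(x')+\ell/2\le F(x)\le F(x'')$ and $m_{n+1}(x)\le KN$, where $n=n(x)$.

Since $S_{n+1}(x)>N$, (4) gives $F(x)-F(\xi_n(x))\le\ell/2$. Hence $[\xi_n(x),x]\subset[x',x'']$. By Lemmas 4 and 6,
$$\frac{1}{4(KN+1)}\le u_n(x)=\int_{\xi_n(x)}^xu_n'\le CNe^{sN}(x''-x').$$
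Thus
$$x''-x'\ge cN^{-2}e^{-sN}\ge cB_*^{-N/\gamma}\ge c\,\ell^{1/\gamma},$$
where the last step uses the minimality of $N$. ∎

*Proof of Theorem A(1).* Apply Proposition 7 in (D). A nonconstant function cannot be Hölder with exponent greater than $1$, so $\chi\ge\log\beta>0$. Proposition 7, Lemma 3 and the continuity of $\beta$ show that both suprema in the theorem are at least $\alpha(\lambda)$.

Conversely, suppose that $F$ is $\gamma$-Hölder on a window $X$. Let $x\in X$ and $n\ge2$, and assume $\xi_{n-1}(x)\in\overline X$. By concavity and Lemma 6,
$$x-\xi_{n-1}(x)\le\frac{u_{n-1}(x)}{u_{n-1}'(x)}\le C\frac{u_{n-1}}{D_{n-1}}=C\frac{a/u_{n-1}}{D_n}\le C\frac{S_n+1}{D_n}.$$
Combining this with the lower bound in (4) gives
$$D_n(x)\le C\,(S_n(x)+1)\,B(x)^{S_n(x)/\gamma}.\tag{7}$$
In (D) this yields $\chi\le(\log\beta)/\gamma$, as required.

In (P), let $X$ be a neighbourhood of $-a_0$, where $a_0=\lambda_0^{-2}$. We reproduce an arbitrary orbit segment of $G_{a_0}$ inside the orbit of $1$ at a nearby parameter. By Lemmas 4 and 5, we can fix a full cylinder $J_v$, of order $k$ say, whose closure lies in $X\cap(-a_0,\infty)$.

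Let $y_0,\dots,y_n$ be any $G_{a_0}$-orbit, with $n\ge1$ and digits $d_1,\dots,d_n$. For $a\le a_0$ define
$$z_n=y_n,\qquad z_{j-1}=\frac a{d_j+1-z_j}.$$
Backward induction gives $0<z_j\le(a/a_0)y_j$ for $j<n$. So $z_0,\dots,z_n$ is a $G_a$-orbit with the same digits, and $a/z_j^2\ge a_0/y_j^2$ for $j<n$.

The point $z_0\in(0,1]$ depends continuously on $a$, and $u_k$ increases from $0$ to $1$ on $J_v$. By the intermediate value theorem, some $x\in J_v$ has $u_k(x)=z_0$. For this $x$,
$$D_{k+n}(x)\ge c\,(G_{a_0}^n)'(y_0),\qquad S_{k+n}(x)=S(v)+d_1+\dots+d_n.$$
Apply (7) at time $k+n$. The constants do not depend on the chosen orbit, so $\chi(\lambda_0)\le\gamma^{-1}\log\max_XB$. Shrinking $X$ gives $\gamma\le\alpha(\lambda_0)$. ∎

## 6. Derivatives

**Proposition 8.** *In (P), and in (D) when $\lambda$ is not a Hecke value, $F$ has no finite nonzero derivative at any point. Moreover, the image under $F$ of $\{F'=+\infty\}$ has full measure in $F(\Omega)$.*

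*Proof.* First let $x$ be interior to a regular window, and suppose that $0<F'(x)<\infty$. Fix a small $\eta>0$. Put $\xi_n=\xi_n(x)$ and $y_n=\xi_n+\eta(x-\xi_n)$. Since $\xi_n\to x$,
$$\frac{F(y_n)-F(\xi_n)}{F(x)-F(\xi_n)}\longrightarrow\eta.\tag{8}$$

The constants below do not depend on $\eta$ or $n$. For large $n$, (6) gives $u_n(y_n)\le C\eta\,u_n(x)$. Since $a(y_n)\ge a(x)$ and $a(x)/u_n(x)>1/4$,
$$S_{n+1}(y_n)-S_{n+1}(x)\ge\frac14\Big(\frac1{C\eta}-1\Big)-1\ge\frac c\eta .$$
Write $S=S_{n+1}(x)$. By (4), $0\le B(x)-B(y_n)\le C_1B_*^{-S}$. Hence
$$(B(x)/B(y_n))^S\le\exp(C_1SB_*^{-S})\le C.$$
Applying (4) to $x$ and to $y_n$, we see that the quotient in (8) is at most $CB_*^{-c/\eta}$. This is less than $\eta$ when $\eta$ is small, a contradiction.

It remains to treat the Hecke values in (P). Let $J_w$ be any cylinder, of order $n$. By Lemma 6, $u_n'$ is bounded near $\xi_w$, because $D_n\le\prod_{j\le n}4(m_j+1)^2$. So $m_{n+1}(y)\ge c_w/(y-\xi_w)$ for $y\in J_w$ close to $\xi_w$, with $c_w>0$. By (4),
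$$F(y)-F(\xi_w)\le C\,B_*^{-c_w/(y-\xi_w)}.\tag{9}$$
Thus the right derivative of $F$ vanishes at every left endpoint of a cylinder.

By (2), for $\lambda>\lambda_k$ the first $k-2$ digits of $1$ vanish, and $u_{k-2}=v_{k-2}\to0$ as $\lambda\downarrow\lambda_k$. So $-\lambda_k^{-2}$ is such a left endpoint. This proves the first claim.

By Lebesgue's theorem, $F^{-1}$ has a finite derivative almost everywhere. By the first claim this derivative cannot be positive. So it is zero almost everywhere, which is the second claim. ∎

This proves Theorem B(1).

*Proof of Theorem B(4).* The sets $\{F'=0\}$ and $\{F'=+\infty\}$ are both dense. For $j\ge1$, consider the set of $x$ for which some $y$ with $0<|y-x|<1/j$ gives a difference quotient greater than $j$. This set is open and dense. So is the set defined in the same way with a quotient less than $1/j$. On the intersection of all these sets, $F$ has no derivative, finite or infinite.

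Now take $\lambda=1/2$, so that $x=-4$. This is the left endpoint of $J_3$, so the right derivative is $0$ by (9). At $x$ we have $u_n=1$, $S_n=4n$ and $D_n=4^n$. Equation (1) gives $\beta^4=\beta^3+1$, and hence $\beta^4<4$. By concavity, $x-\xi_n(x)\le1/u_n'(x)\le C4^{-n}$. For $y\in[\xi_n(x),\xi_{n+1}(x)]$, (4) therefore gives
$$\frac{F(x)-F(y)}{x-y}\ge c\,(4/\beta^4)^n\longrightarrow\infty.\qquad∎$$

## 7. The size of α

In this section we prove parts (2) and (3) of Theorem A.

### 7.1. A matrix bound and the Hecke values

At the Hecke values, the following computation is a version of Panti's joint spectral radius calculation [Pa]. The maps $h$ and $h_i$ have the determinant-one matrices
$$H=\begin{pmatrix}0&1\\-1&\lambda\end{pmatrix},\qquad H_i=\begin{pmatrix}P_{i+1}&P_i\\P_{i+2}&P_{i+1}\end{pmatrix}\qquad(i\ge0).$$
For the Euclidean operator norm, $\|H_i\|^2+\|H_i\|^{-2}$ is the sum of the squares of the entries. Since $P_{i+1}^2-1=P_iP_{i+2}$, we get
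$$\|H_i\|-\|H_i\|^{-1}=|P_i+P_{i+2}|=\lambda|P_{i+1}|\le2\cot\theta.$$
Let $\rho=\sup_i\|H_i\|$. Then $\rho\le\cot(\theta/2)$.

In the variable $y=\lambda u$, an inverse branch of $G^n$ has the form
$$h_0^{m_1}h\cdots h_0^{m_n}h=h_{i_1}\cdots h_{i_{S_n}}h^r .$$
The powers of the elliptic matrix $H$ are bounded, so the matrix of this branch has norm at most $C\rho^{S_n}$. If its bottom row is $(e,f)$, then $(G^n)'(u)=(ey+f)^2$ with $y=\lambda G^nu\in(0,\lambda]$. Hence $(G^n)'\le C\rho^{2S_n}$, and
$$e^{\chi/2}\le\rho\le\Gamma(\lambda):=\cot\frac\theta2=\sqrt{\frac{2+\lambda}{2-\lambda}}.\tag{10}$$

Now let $\lambda=\lambda_k$. Then $\rho=\|H_i\|=\rho_k$ for $i=\lfloor k/2\rfloor-1$. Since $P_{k-j}=P_j$, the matrix $H_{k-2-i}$ is the transpose of $H_i$. The product $H_iH_{k-2-i}$ has positive entries and largest eigenvalue $\rho_k^2$. So all entries of its $n$-th power are comparable to $\rho_k^{2n}$.

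It follows that the interval $(h_ih_{k-2-i})^n([0,\infty])\subset[0,\lambda]$ has length comparable to $\rho_k^{-4n}$. Its image under $\phi_\lambda$ has length $(k-1)^{-2n}$. By Theorem A(1), $\alpha(\lambda_k)\le\log(k-1)/(2\log\rho_k)$, and (10) gives the reverse inequality. Since $\rho_k\sim2k/\pi$, Theorem A(3) follows.

### 7.2. The inequality α < 1

At a Hecke value we need $\rho_k^2>k-1$. For $k=3$ we have $\rho_3^2=(3+\sqrt5)/2>2$. For $k\ge4$,
$$\rho_k-\rho_k^{-1}\ge\frac{\lambda_k}{2\sin(\pi/2k)}\ge\frac{\sqrt2\,k}\pi,$$
so $\rho_k^2>1+2k^2/\pi^2>k-1$.

Now let $\lambda$ be any other value. Work in (D), and suppose that $\chi\le\log\beta$. On a full cylinder $J_w$ of order $n$, Lemma 6 gives $D_n\ge c/|J_w|$. Every repetition $ww\cdots w$ occurs as a digit word, so the definition of $\chi$ forces $c/|J_w|\le\beta^{S(w)}$. Therefore
$$|\Phi(J_w)|=(\beta-1)\beta^{-S(w)}\le C|J_w|.$$
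Thus $\Phi'(x)=+\infty$ is impossible at a point lying in infinitely many full cylinders.

By Lemma 4, any other point $x$ lies in the rightmost child at every order beyond some $n$. A point $y>x$ in the same cylinder of order $n$ would then share all digits with $x$, contradicting $\xi_j(y)\to y$. So $x$ is the right endpoint of a cylinder. Hence $\{\Phi'=+\infty\}$ is countable, contradicting Proposition 8.

### 7.3. The inequality α > 1/2 for λ² > 1/2

By (10) it suffices to show $\Gamma<\beta$. Both functions are strictly increasing. So this inequality holds on $(\mu,\mu']$ whenever $\Gamma(\mu')\le\beta(\mu)$.

In the table, the digits of $1$ at the parameter $\mu$ are purely periodic, and the equation for $\beta(\mu)$ comes from (1).

| $\mu^2$ | period | equation | $\beta(\mu)$ | $\mu'^2$ | $\Gamma(\mu')$ |
|---|---|---|---|---|---|
| 1/2 | 2 | $\beta^2=\beta+1$ | $>1.61$ | 3/4 | $<1.60$ |
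| 3/4 | 1,2 | $\beta^3=\beta^2+\beta+1$ | $>1.83$ | 1 | $<1.74$ |
| 1 | 1 | $\beta=2$ | $2$ | 4/3 | $<1.94$ |
| 4/3 | 0,3 | $\beta^3=2\beta^2+1$ | $>2.20$ | 3/2 | $<2.05$ |
| 3/2 | 0,2 | $\beta^2=2\beta+1$ | $1+\sqrt2$ | 2 | $1+\sqrt2$ |
| 2 | 0,1 | $\beta=3$ | $3$ | 5/2 | $<2.93$ |
| 5/2 | 0,0,1,0,0,2 | $\beta^3=3\beta^2+3\beta+1$ | $>3.84$ | 3 | $<3.74$ |

This covers $(1/\sqrt2,\lambda_6]$. The remaining intervals $(\lambda_k,\lambda_{k+1}]$, $k\ge6$, are covered by
$$\Gamma(\lambda_{k+1})<2(k+1)/\pi<k-1=\beta(\lambda_k).$$

### 7.4. The range λ² ≤ 1/2

Let $k=\lfloor a\rfloor\ge2$, and put
$$t=\frac{\sqrt k}{k+1},\qquad R=\max\Big\{t^{-1/k},\ 1+\frac1{k+1}\Big\}.$$
Every digit satisfies $m\ge k$. Induction on $m$ gives $R^m\ge(m+1)/\sqrt k$ for $m\ge k$. Hence $G'\le(m+1)^2/k\le R^{2m}$, and $e^{\chi/2}\le R$.

Let $g$ be the value of $\beta$ at $a=k+1$, so that $g<\beta(\lambda)$. At that parameter all digits of $1$ equal $k+1$, and (1) gives $g^k(g-1)=1$. The function $z^k(z-1)$ is increasing for $z\ge1$. We check that $R\le g$.

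First, $(1+\frac1{k+1})^k/(k+1)<e/3<1$. So $1+\frac1{k+1}<g$.

Second, $t(1+t)^k>1$. Indeed, this quantity exceeds $1.02$ for $k=2$ and $1.27$ for $k=3$. For $k\ge4$ it is at least
$$t+kt^2\ge\frac{2(k+1)+k^2}{(k+1)^2}>1.$$
Hence $g<1+t$, and so $g^k=1/(g-1)>1/t$.

Thus $e^{\chi/2}\le R\le g<\beta$, which means $\alpha>1/2$.

Finally let $\lambda\to0$, so that $k\to\infty$. Then $\chi\le2\log R=(\log k+O(1))/k$. For $0<\varepsilon<1$ and $z=k^{(1-\varepsilon)/k}$ we have $z^k(z-1)\to0$, so $g>z$ for large $k$. Therefore $\liminf_{\lambda\to0}\alpha\ge1-\varepsilon$. Together with §7.2, this completes the proof of Theorem A. ∎

## 8. Flatness and dimension

For $t>0$, let $Z_t$ be the set of $x$ such that $|F(y)-F(x)|>|y-x|^t$ for points $y$ arbitrarily close to $x$.

**Proposition 9.** *For every regular window $Y$ and every $t>0$, we have $\dim_H(Z_t\cap Y)<1$.*

*Proof.* In (P), choose a regular window $X$ that contains $Y$ in its interior, and whose left endpoint is the left endpoint of a cylinder, of order $n_0$ say. Remove that endpoint from $X$. In (D), take $X=(0,1]$ and $n_0=0$. Put $J_w'=J_w\cap X$. If $|w|\ge n_0$ and $J_w'\ne\emptyset$, then $J_w'$ has left endpoint $\xi_w$.

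**Step 1: small digit sums are exponentially rare.** We show that for every $M>0$ there are $\zeta,C>0$ with
$$\operatorname{Leb}\{x\in X:S_n(x)\le Mn\}\le Ce^{-\zeta n}\qquad\text{for all }n.\tag{11}$$

Let $|w|=n\ge n_0$ and $J_w'\ne\emptyset$. By (6), $u_n(y)\le C(y-\xi_w)/|J_w'|$ on $J_w'$. Also, $u_n\le1/(4j)$ implies $m_{n+1}\ge j$. So for each $j\ge1$, the proportion of $J_w'$ on which $m_{n+1}\ge j$ is at least $c/j$.

For $0<\zeta<1$, summation by parts shows that the mean of $e^{-\zeta m_{n+1}}$ over $J_w'$ is at most
$$1-c(e^\zeta-1)\sum_{j\ge1}\frac{e^{-\zeta j}}j\le1-c\,\zeta\log\frac1\zeta .$$
For small $\zeta$ this is at most $e^{-\zeta(M+1)}$. By induction, $\int_Xe^{-\zeta S_n}\le Ce^{-\zeta(M+1)n}$. Markov's inequality gives (11).

**Step 2: counting long cylinders.** Put $r_N=B_*^{-N/t}$. Call a word $w$ *long* if $S(w)\le N$ and $|J_w'|>r_N$. For large $N$ the empty word, with $J'_\emptyset=X$, is long. Let $\Lambda_N$ be the number of long words.

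There are $\binom{N+n}n$ words of length $n$ with sum at most $N$. We can therefore fix $\varepsilon>0$ so small that, for large $N$, at most $r_N^{-1/2}$ long words have length at most $\varepsilon N$.

For $n>\varepsilon N$, the long words of length $n$ give disjoint intervals inside $\{S_n\le n/\varepsilon\}$. By (11), there are at most $Cr_N^{-1}e^{-\zeta n}$ of them. Summing over $n$,
$$\Lambda_N\le r_N^{-1/2}+Cr_N^{-1}e^{-\zeta\varepsilon N}\le Cr_N^{-\sigma}\qquad\text{for some }\sigma<1.$$

**Step 3: covering $Z_t$.** Let
$$E_N=\{\xi_w:\ S(w)\le N,\ J_w'\ne\emptyset\}\cap\overline X.$$
A word occurring here is either long or has a shortest prefix that is not long. Such a prefix is a long word followed by a digit at most $N$, and the closure of its interval contains $\xi_w$. Hence $E_N$ is covered by $(N+2)\Lambda_N$ intervals of length $r_N$.

Let $x\in Z_t\cap Y$. Take $y\in X$ close to $x$ with $|F(y)-F(x)|>|y-x|^t$. Let $N$ be the least integer with $C_1B_*^{-N}<|F(y)-F(x)|$. Then $|y-x|\le Cr_N$, and $N\to\infty$ as $y\to x$.

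Put $z=\max(x,y)$, and let $n$ be the largest index with $S_n(z)\le N$. By (4), the point $\xi_n(z)$ lies between $x$ and $y$. So $x$ is within distance $Cr_N$ of $E_N$ for infinitely many $N$.

For every $\sigma'>\sigma$, the series $\sum_N(N+2)\Lambda_Nr_N^{\sigma'}$ converges. Hence $\dim_H(Z_t\cap Y)\le\sigma<1$. ∎

*Proof of Theorem B(2) and B(3).* Countably many regular windows cover all non-Hecke parameters. So $\bigcup_{t\in\mathbb N}Z_t$ is a null set, which is statement 2. Case (D) gives the corresponding statement for $\phi_\lambda$.

Outside $Z_2$ we have $F'=0$. Proposition 9 therefore gives the upper bound in statement 3.

For the lower bound, let $E=\{\beta'=+\infty\}$ and $0<\gamma<\alpha(\lambda)$. By Theorem A, $\beta$ is $\gamma$-Hölder on every sufficiently small interval $U$ around $\lambda$. By Proposition 8, $\beta(E\cap U)$ has positive measure. Therefore
$$1=\dim_H\beta(E\cap U)\le\gamma^{-1}\dim_H(E\cap U).$$
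So $E$ meets every neighbourhood of $\lambda$ in a set of dimension at least $\alpha(\lambda)$. Since $\alpha(\lambda)\to1$ as $\lambda\to0$, we get $\dim_HE=1$. ∎
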